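\documentclass[11pt]{elsarticle}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage{times,amsthm,amsmath,amssymb,enumerate}
\usepackage[T1]{fontenc}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\mD}{\mathbb D}
\newcommand{\reg}{\mD(n,\Sigma,c_1,c_2)}
\newcommand{\pp}{\partial^{++}}
\newcommand{\one}{\mathbf 1}
\newcommand{\T}{\mathcal T}

\begin{document}

\begin{frontmatter}
\title{The optimal stability exponent of fully graphic regions,\\ and a characterization of $P$-stable simple regions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\reg$ consist of the degree sequences with $n$ entries, all between $c_2$ and $c_1$, and with even sum $\Sigma$. Erd\H{o}s, Lippner, Nevo and Soukup proved that this region is $3n^{13}$-stable when all its members are graphic. We show that it is then $4500n^6$-stable, and that the exponent $6$ is best possible.

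We also treat regions with non-graphic members. Let $w$ be the number of $k\in\{1,\dots,n\}$ with $\binom k2+(n-k)c_2<\Sigma/2<kc_1-\binom k2$. We prove that a union of such regions is $P$-stable if and only if $w=O(\log n)$.
\end{abstract}
\end{frontmatter}

\section{Introduction}\label{sec:intro}

How much can the number of graphs with a given degree sequence grow when two degrees are raised by one? Jerrum and Sinclair~\cite{JS} called a family of sequences $P$-stable if such perturbations cost at most a polynomial factor. They showed that the realizations can then be sampled and approximately counted in polynomial time. The same condition makes the switch Markov chain mix rapidly~\cite{unified}.

Recent preprints establish rapid mixing of the switch chain without any stability assumption, for bipartite graphs~\cite{FQW} and for simple graphs~\cite{OAI}. They leave the counting question open, because the factor is exponential for some sequences. The strongest known answer in terms of the length, the sum and the extreme degrees is due to Erd\H{o}s, Lippner, Nevo and Soukup~\cite{ELNS}: if all sequences with the given parameters are graphic, then the factors sum to at most $3n^{13}$.

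\textbf{Our main result is that the correct order of magnitude in this theorem is $n^6$.} The earlier proof finds one short alternating trail in each perturbed graph. We find a weighted family of trails, large enough to pay for most of the cost of reversing them. \textbf{We also determine exactly which regions defined by these parameters are $P$-stable,} whether or not all their members are graphic.

Section~\ref{sec:prelim} fixes the notation, Section~\ref{sec:old} reviews earlier work, and Section~\ref{sec:new} states the results. The upper bounds are proved in Sections~\ref{sec:six} and~\ref{sec:log}, and the lower bounds in Section~\ref{sec:lower}.

\subsection{Preliminaries}\label{sec:prelim}

\paragraph{Graphs} All graphs are simple and, unless stated otherwise, have vertex set $V=\{1,\dots,n\}$. We write $\Gamma(v)$ for the neighborhood of $v$ and put $\Gamma[v]=\Gamma(v)\cup\{v\}$. The numbers of edges and of non-edges inside a set $U$ are $e(U)$ and $\bar e(U)$. An \textbf{alternating walk} uses edges and non-edges in turn; it is a \textbf{trail} if it repeats no pair. In displayed trails, $u-v$ is an edge and $u\cdots v$ is a non-edge. Exchanging edges and non-edges along a trail $P$ of $G$ gives the graph $G\triangle P$.

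\paragraph{Degree sequence regions} Throughout, $n>c_1\ge c_2\ge1$, and $\Sigma$ is even with $nc_2\le\Sigma\le nc_1$. The \textbf{simple region} $\reg$ is the set of integer vectors $D=(d_1,\dots,d_n)$ with sum $\Sigma$ and entries in $[c_2,c_1]$. Let $N(D)$ be the number of realizations of $D$, that is, of graphs in which each vertex $v$ has degree $d_v$. The sequence $D$ is \textbf{graphic} if $N(D)>0$. A region is \textbf{fully graphic} if all its members are graphic.

\paragraph{$P$-stability} Let $\one_i$ be the $i$th unit vector. For a graphic $D$ put
\[
\pp(D)=\sum_{1\le i<j\le n}\frac{N(D+\one_i+\one_j)}{N(D)}.
\]
A set of sequences is \textbf{$f(n)$-stable} if $\pp(D)\le f(n)$ for each graphic member $D$ of length $n$. It is \textbf{$P$-stable} if this holds with a polynomial $f$.

\subsection{Previous results}\label{sec:old}

Explicit inequalities implying $P$-stability were found by Jerrum, McKay and Sinclair~\cite{JMS}, Greenhill and Sfragara~\cite{GS}, and Gao and Greenhill~\cite{GG}. Erd\H{o}s, Mikl\'os and Soukup~\cite{EMS} noticed the connection with full graphicality. They proved $O(n^9)$-stability when $\reg$ is fully graphic for \emph{every} admissible $\Sigma$. The case of a single $\Sigma$ was settled in~\cite{ELNS}.

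\begin{theorem}[{\cite[Theorem 1.3]{ELNS}}]\label{thm:old}
Every fully graphic region $\reg$ is $3n^{13}$-stable.
\end{theorem}

Bipartite and directed analogues appear in~\cite{ELNS2}. There is also a partial converse \cite[Theorem 1.6]{ELNS}. Suppose that $(1-\beta)(c_1-c_2+1)^2\ge4c_2(n-1-c_1)$ for a fixed $\beta>0$, and that $c_1-c_2$ grows sufficiently fast. Then most values of $\Sigma$ for which full graphicality can fail give a region that is not $P$-stable. The other parameters, and in particular those near the boundary of full graphicality, are not decided by these results.

\subsection{New results}\label{sec:new}

\begin{theorem}\label{thm:main}
If $\reg$ is fully graphic and $D\in\reg$, then
\[
N(D+\one_i+\one_j)\le 9000\,n^4N(D)\quad\text{for all }i,j\in V.
\]
In particular, $\pp(D)\le4500\,n^6$.
\end{theorem}

This also lowers the exponent $9$ obtained in~\cite{EMS} under the stronger hypothesis. Both exponents in Theorem~\ref{thm:main} are optimal.

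\begin{theorem}\label{thm:sharp}
For every large $n$ there is a fully graphic simple region containing a sequence $D$ of length $n$ with $\pp(D)\ge(1-o(1))(n/4)^6$.
\end{theorem}

For arbitrary regions we need a measure of how badly full graphicality fails. Put
\[
\phi(k)=kc_1-\binom k2-\frac\Sigma2,\qquad
\psi(k)=\frac\Sigma2-\binom k2-(n-k)c_2 .
\]

\begin{definition}
An integer $1\le k\le n$ is \textbf{critical} if $\phi(k)>0$ and $\psi(k)>0$. The \textbf{width} $w$ of $\reg$ is the number of critical integers.
\end{definition}

A fully graphic region has width $0$. Indeed, it has a member whose first $k$ entries sum to $s=\min\{kc_1,\Sigma-(n-k)c_2\}$. A realization of that member has at least $s-\binom k2$ edges, which says that $\min\{\phi(k),\psi(k)\}\le0$.

\begin{theorem}\label{thm:width}
There is an absolute constant $C$ such that the following hold for every region $\reg$, where $w$ is its width.
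\begin{enumerate}[(a)]
\item Every graphic member $D$ satisfies $\pp(D)\le C^{w+1}n^{22}$.
\item If $w\ge5$, then some graphic member $D$ satisfies $\pp(D)\ge2^{w/2-3}$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:char}
The union of a family of regions $\reg$ is $P$-stable if and only if $w=O(\log n)$ throughout the family.
\end{corollary}

\begin{remark}
For an example, let $1\le g\le m$, $n=4m$, $c_1=3m-1+g$, $c_2=m$ and $\Sigma/2=\binom{2m}2+2m^2+gm$. Then
\[
\phi(2m+s)=gm+s(m-1+g)-\tbinom s2,\qquad \psi(2m+s)=gm-sm-\tbinom s2,
\]
so $g/2\le w<2g$. None of these regions is fully graphic, and a family of them is $P$-stable exactly when $g=O(\log n)$.
\end{remark}

\section{Fully graphic simple regions are $O(n^6)$-stable}\label{sec:six}

Fix a graphic $D\in\reg$. Let $\T_{ij}$ be the set of realizations of $D+\one_i+\one_j$ in which $\Gamma(i)=\Gamma(j)$. For $i=j$ this condition is void. We deduce Theorem~\ref{thm:main} from the following statement.

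\begin{theorem}\label{thm:twin}
If the region has width $0$, then $|\T_{ij}|\le2980\,n^4N(D)$ for all $i,j\in V$.
\end{theorem}

The reduction to equal neighborhoods is the one used in~\cite{EMS,ELNS}, following~\cite{JMS}. A standard double count makes its cost a constant.

\begin{lemma}\label{lem:hinge}
Let $F$ be an integer vector, let $a\ne b$ with $F_a\ge F_b$, and put $F'=F-\one_a+\one_b$. At most $2N(F')$ realizations of $F$ have $\Gamma(a)\not\subseteq\Gamma[b]$. If $F_a>F_b$, then $N(F)\le N(F')$.
\end{lemma}

\begin{proof}
Consider the realizations of $F$ with $|\Gamma(a)\setminus\Gamma[b]|=f\ge1$. Each admits $f$ hinge-flips, which replace an edge $au$ by a new edge $bu$. The result realizes $F'$, has $|\Gamma(a)\setminus\Gamma[b]|=f-1$, and arises in $f+1-(F_a-F_b)$ ways. This number is at most $2f$. If $F_a>F_b$, it is at most $f$, and every realization of $F$ has $f\ge1$. Now sum over $f$.
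\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} from Theorem~\ref{thm:twin}]
The case $i=j$ is immediate, so let $i\ne j$ and $d_i\le d_j$. At most $N(D)$ realizations of $D+\one_i+\one_j$ contain the edge $ij$. By Lemma~\ref{lem:hinge}, at most $2|\T_{ii}|$ have $\Gamma(j)\not\subseteq\Gamma[i]$. The others have $\Gamma(j)\subseteq\Gamma(i)$, and hence $\Gamma(j)=\Gamma(i)$. Therefore, in any region,
\begin{equation}\label{eq:reduce}
N(D+\one_i+\one_j)\le N(D)+2|\T_{ii}|+|\T_{ij}|.
\end{equation}
For width $0$, the right-hand side is at most $9000\,n^4N(D)$.
\end{proof}

\subsection{Links}\label{sec:links}

This subsection makes no assumption on the width. Fix $i,j$ and put $S=\{i,j\}$. Let $G\in\T_{ij}$. If $i\ne j$, put $X=\Gamma(i)$. If $i=j$, let $x_0$ be the neighbor $v$ of $i$ with the smallest $d_v$, breaking ties by label, and put $X=\Gamma(i)\setminus\{x_0\}$. Statements about $x_0$ are to be ignored when $i\ne j$. In both cases $S$ spans no edge, $G$ has $\Sigma/2+1$ edges, and
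\[
|X|=d_i+1\ge c_2+1\ge2 .
\]

\begin{definition}
A \textbf{link} of $G$ is an alternating trail $P$ in $G-S$ whose first and last pairs are non-edges, and whose ends $x,x'$ lie in $\Gamma(i)$, at least one of them in $X$. The ends may coincide. The \textbf{image} of $(G,P)$ is the triple $(G\triangle P,x,x')$.
\end{definition}

The image determines $X$ and $x_0$. Together with the sequence of inner vertices of $P$, it determines $(G,P)$.

\begin{lemma}\label{lem:count}
Let $\mathcal F\subseteq\T_{ij}$. Suppose that the links of each $G\in\mathcal F$ carry nonnegative weights with sum at least $\varepsilon>0$. Suppose also that the pairs $(G,P)$ with any given image have total weight at most $\Lambda$. Then $|\mathcal F|\le2n^2N(D)\Lambda/\varepsilon$.
\end{lemma}

\begin{proof}
It suffices to show that there are at most $2n^2N(D)$ images $(G',x,x')$. If $i\ne j$ or $x\ne x'$, then deleting $ix$ and $jx'$ from $G'$ leaves a realization of $D$. So there are at most $n^2N(D)$ images of this kind. Otherwise $x=x'\in X$, and deleting $ix$ and $ix_0$ leaves a realization of $D+\one_x-\one_{x_0}$. Since $d_x\ge d_{x_0}$, Lemma~\ref{lem:hinge} shows that there are at most $N(D)$ of these for each choice of $x$ and $x_0$.
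\end{proof}

\subsection{The structure of a graph without short links}\label{sec:structure}

For the rest of Section~\ref{sec:six} the width is $0$. Let $G\in\T_{ij}$ have no link of length $1$ or $3$. We begin with a variant of the partition in~\cite{JMS}. Let $W$ be the set of vertices outside $S\cup X$ that are adjacent to all of $X$, and put
\[
T=X\cup W,\qquad Y=V\setminus(S\cup T),\qquad Y^*=\{y\in Y:|X\setminus\Gamma(y)|=1\}.
\]
Since there is no link of length $1$, the set $X$ is a clique and $x_0\in W$. Since there is no link of length $3$, the set $Y$ is independent, and no non-neighbor of $x_0$ in $W$ has a neighbor in $Y$. In particular, $V\setminus T=S\cup Y$ is independent.

Put $m=|W|$ and $\delta=c_1-|T|+1$. Each vertex of $X$ has at most $\delta$ neighbors outside $T$, and $i$ is one of them. Thus $\delta\ge1$. If $Y^*\ne\emptyset$, then $\delta\ge2$, because $|X|\ge2$.

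For $u\in W$, let $a_u$ be the number of its neighbors outside $T$ and let $\bar d_u$ be the number of its non-neighbors in $W\setminus\{u\}$. Define
\begin{equation}\label{eq:nu}
\nu_u=\delta+\bar d_u=a_u+(c_1-d_u)\ge a_u .
\end{equation}
Write $\Gamma_Y(u)=\Gamma(u)\cap Y$. Then $a_u=|\Gamma_Y(u)|$, except that $a_{x_0}=|\Gamma_Y(x_0)|+1$.

Call $u\in W$ \textbf{weak} if $\Gamma_Y(u)$ is empty or consists of one vertex of $Y^*$, and \textbf{strong} otherwise. The bounds on $\delta$ give $a_u\le\delta$ for weak $u$. Let $\omega$ be the sum of $a_u$ over the weak vertices, and let $\omega'$ be the number of edges between $Y^*$ and $W$. Apart from $ix_0$, every edge counted by $\omega$ is counted by $\omega'$. Hence $\omega'\ge\omega-1$.

We now introduce the weights. Put $q_u=a_u/\nu_u$ for strong $u$, put $q_u=0$ for weak $u$, and let $\bar q_u=1-q_u$. Let
\[
Q=\sum_{u\in W}q_u,\qquad \bar Q=m-Q,\qquad \beta_u=\sum_{z\in W\setminus\Gamma[u]}q_z\le Q .
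\]
Note that $\beta_{x_0}=0$. With $uv$ running over the non-edges inside $W$, define
\[
A=\sum_{uv}q_uq_v,\qquad \bar A=\sum_{uv}\bar q_u\bar q_v,\qquad
B=\sum_{uv}(q_u\bar q_v+\bar q_uq_v)=\sum_{u\in W}\bar q_u\beta_u .
\]
Then
\begin{equation}\label{eq:ident}
\bar e(W)=A+B+\bar A,\qquad \sum_{u\in W}a_u=\omega+\sum_{u\in W}q_u(\delta+\bar d_u)=\omega+\delta Q+2A+B .
\end{equation}

The assumption on the width is used only in the next lemma.

\begin{lemma}\label{lem:ineq}
There are integers $p,t\ge0$ with $p+t=m$, depending only on $|X|$, $m$ and the region, such that
\begin{align}
\bar A+1&\le A+\binom t2+\omega+\delta(Q-p),\label{eq:H1}\\
e(W)&\le\binom{p+1}2-t-\omega'\qquad\text{if }t\ge1.\label{eq:H2}
\end{align}
\end{lemma}

\begin{proof}
Each vertex of $Y^*$ has at least $c_2$ neighbors in $X$. So the degrees in the independent set $V\setminus T$ sum to at least $c_2(n-|T|)+2+\omega'$, and
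\[
\frac\Sigma2+1\ge\binom{|X|}2+|X|m+e(W)+c_2(n-|T|)+2+\omega' .
\]
As $|X|\ge c_2+1$, this gives
\begin{equation}\label{eq:psi}
\psi(|X|+s)\ge e(W)-\binom s2+(m-s)+1+\omega'\qquad(0\le s\le m).
\end{equation}
In particular $\psi(|X|)>0$, and so $\phi(|X|)\le0$. Let $p$ be the largest integer in $[0,m]$ with $\phi(|X|+p)\le0$, and put $t=m-p$. If $t\ge1$, then $\phi(|X|+p+1)>0$. Hence $\psi(|X|+p+1)\le0$, and \eqref{eq:psi} gives \eqref{eq:H2}.

Next, substitute $c_1=\delta+|T|-1$ in $\phi(|X|+p)\le0$, and bound the number of edges of $G$ from above. We get
\[
1+(|X|+p)\delta+\binom{|T|}2-\binom t2\le\frac\Sigma2+1\le\binom{|T|}2-\bar e(W)+|X|\delta+\sum_{u\in W}a_u .
\]
By \eqref{eq:ident}, this is \eqref{eq:H1}.
\end{proof}

\subsection{The key lemma}

Put
\[
W_0=\{u\in W:a_u=0\},\qquad W_1=\{u\in W:\Gamma_Y(u)\ne\emptyset\},\qquad B_1=\sum_{u\in W_1}\bar q_u\beta_u .
\]
All strong vertices lie in $W_1$, and only $x_0$ can lie in $W\setminus(W_0\cup W_1)$.

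\begin{lemma}\label{lem:key}
At least one of the following holds.
\begin{enumerate}[(I)]
\item $A\ge1/8$.
\item $B_1\ge\bar Q/4>0$.
\item $t\ge2$, $\bar e(W_0)<\binom t2$, and $W_0$ contains an edge $uu'$ with $\beta_u,\beta_{u'}\ge t/2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Each vertex of $W$ contributes at most $\delta$ to $\omega+\delta Q$, and the vertices of $W_0$ contribute nothing. Hence \eqref{eq:H1} gives
\begin{equation}\label{eq:H3}
|W_0|\ge t\quad\Longrightarrow\quad \bar e(W_0)\le\bar A\le A+\binom t2-1 .
\end{equation}
Assume that (I) fails. Then $t\ge1$, since for $t=0$ we would get $A\ge1$ from \eqref{eq:H3}.

Suppose first that $Q>p$, that is, $\bar Q<t$. The set $Z$ of strong vertices has $p+h$ elements, where $1\le h\le t$, and $\sum_{u\in Z}\bar q_u<h$. By \eqref{eq:H2},
\[
\binom h2+t\le\binom{p+h}2-\binom{p+1}2+t\le\bar e(Z)\le A+B_1+\frac{h^2}2 .
\]
Thus $A+B_1\ge t-h/2\ge t/2$, so $B_1>t/4>\bar Q/4$. Also $\bar Q>0$, because $B_1>0$. So (II) holds.

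Now suppose that $\sigma=p-Q=\bar Q-t$ is nonnegative, and that (II) fails. By \eqref{eq:H2} we have $\bar e(W)\ge(t-1)p+\binom t2+t+\omega'$. Together with \eqref{eq:H1}, this yields
\[
B=\bar e(W)-A-\bar A\ge(t-1)p+t+\delta\sigma+(\omega'+1-\omega)-2A\ge(t-1)p+\bar Q-\frac14 .
\]
Since $\beta_{x_0}=0$, $B_1<\bar Q/4$ and $\bar Q\ge1$, it follows that
\begin{equation}\label{eq:mass}
\sum_{u\in W_0}\beta_u=B-B_1>(t-1)p+\frac{\bar Q}2\ge(t-1)Q+(\sigma+1)\frac t2 .
\end{equation}
Each term on the left is at most $Q$, so $|W_0|\ge t$. Remove the $t-1$ largest terms. At most $\sigma+1$ terms remain, because $|W_0|\le\bar Q=t+\sigma$. By \eqref{eq:mass}, one of them exceeds $t/2$. So $W_0$ contains $t$ vertices with $\beta_u\ge t/2$. Finally, \eqref{eq:H3} gives $\bar e(W_0)<\binom t2$. Hence $t\ge2$, and two of these $t$ vertices are adjacent. So (III) holds.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:twin}}

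We split $\T_{ij}$ into four classes and apply Lemma~\ref{lem:count} to each. The first class consists of the graphs with a link of length at most $3$. Giving weight $1$ to one such link, we may take $\varepsilon=1$ and $\Lambda=2n^2$. The other classes correspond to the cases of Lemma~\ref{lem:key}. For these we need two observations.

A \textbf{leg} of $z\in W_1$ is a trail $x\cdots y-z$ with $x\in X$ and $y\in Y$. For $z,z'\in W_1$, call $(y,y')\in\Gamma_Y(z)\times\Gamma_Y(z')$ \textbf{good} if there are legs $x\cdots y-z$ and $x'\cdots y'-z'$ with no common pair. Fix one such choice of $x,x'$ for each good pair. A pair is good if $y\ne y'$. It is also good if $y=y'\notin Y^*$ and $z\ne z'$. Since $|\Gamma_Y(u)|\ge a_u/2$ for $u\in W_1$, we obtain the first observation.

\begin{enumerate}[(O1)]
\item Let $z$ be strong, and suppose that $z\ne z'$ or $|\Gamma_Y(z)|\ge2$. Then each $y'\in\Gamma_Y(z')$ lies in at least $a_z/4$ good pairs $(y,y')$. In particular, there are at least $a_za_{z'}/8$ good pairs.
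\end{enumerate}

Every link $P$ used below begins with a leg $x\cdots y-z$, followed by a non-edge inside $W$. So $\nu_z\ge2$. Put $G'=G\triangle P$ and $J(x,z)=\Gamma_{G'}(x)\setminus\Gamma_{G'}[z]$. In $G$ we have $|\Gamma(x)\setminus\Gamma[z]|\le\delta+\bar d_z=\nu_z$. Flipping our links adds at most two edges at $x$ and deletes at most two at $z$. Hence $|J(x,z)|\le\nu_z+4\le3\nu_z$, which gives the second observation.

\begin{enumerate}[(O1)]\setcounter{enumi}{1}
\item The set $J(x,z)$ is determined by the image and $z$. It contains $y$, and $1/\nu_z\le3/|J(x,z)|$. The same holds at the other end of the link.
\end{enumerate}

\paragraph{Case I} For each non-edge $zz'$ between strong vertices, taken in one order, and each good pair $(y,y')$, give the link
\begin{equation}\label{eq:five}
x\cdots y-z\cdots z'-y'\cdots x'
\end{equation}
the weight $1/(\nu_z\nu_{z'})$. By (O1), the weights sum to at least $A/8\ge1/64$. By (O2), the pairs $(G,P)$ with a given image and given $z,z'$ have total weight at most $9$. So we may take $\varepsilon=1/64$ and $\Lambda=9n^2$.

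\paragraph{Case II} Use the links \eqref{eq:five} with $z$ strong, $z'\in W_1$ and $(y,y')$ good. This time the weight is $\bar q_{z'}/(\nu_z\bar Q)$. By (O1), the weights sum to at least $B_1/(4\bar Q)\ge1/16$.

Fix an image and the vertices $y,z,y'$. For each possible value $v$ of $z'$, let $G_v$ be the corresponding graph. We claim that
\begin{equation}\label{eq:claim}
\sum_v\frac{\bar q_v(G_v)}{\bar Q(G_v)}\le1 .
\end{equation}
The graphs $G_v$ agree on all pairs meeting $S\cup X$, so they have the same $W$, $Y$ and $Y^*$. Choose $G_u$ among them with the smallest $\bar Q$. For $v\ne u$, passing from $G_v$ to $G_u$ removes $y'$ from $\Gamma_Y(v)$ and changes this set in no other way. A weak vertex stays weak under this change. For a strong vertex, \eqref{eq:nu} gives $\bar q_v=(c_1-d_v)/(a_v+c_1-d_v)$. Hence $\bar q_v(G_v)\le\bar q_v(G_u)$ in all cases. Since $\sum_v\bar q_v(G_u)\le\bar Q(G_u)$, this proves \eqref{eq:claim}.

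Now sum over $y$ using (O2), and then over $z$ and $y'$. We may take $\varepsilon=1/16$ and $\Lambda=3n^2$.

\paragraph{Case III} Fix an edge $uu'$ as in Lemma~\ref{lem:key}. Let $z$ and $z'$ be strong non-neighbors of $u$ and $u'$, respectively, and let $(y,y')$ be good. Since $u$ and $u'$ are weak,
\[
x\cdots y-z\cdots u-u'\cdots z'-y'\cdots x'
\]
repeats no pair, so it is a link. Give it the weight $1/(\nu_z\nu_{z'}t^2)$.

The sum of $q_zq_{z'}$ over all such $(z,z')$ is $\beta_u\beta_{u'}$. Observation (O1) applies unless $z=z'$ and $|\Gamma_Y(z)|=1$. In that event $a_z\le2$ and $\bar d_z\ge2$, so $q_z\le2/3$. As $\beta_{u'}\ge1$, the excluded terms sum to at most $\frac23\beta_u\le\frac23\beta_u\beta_{u'}$. The weights therefore sum to at least $\beta_u\beta_{u'}/(24t^2)\ge1/96$.

Fix an image $(G',x,x')$ and the vertices $y,z,z',y'$. All graphs $G$ compatible with these data have the same $W$ and $t$, and they differ only inside $W$. So they also have the same $W_0$. We have $G'[W_0]=G[W_0]-uu'$, so $uu'$ is one of the at most $\binom t2$ non-edges of $G'[W_0]$. This leaves at most $t^2$ choices for $(u,u')$. By (O2), we may take $\varepsilon=1/96$ and $\Lambda=9n^2$.

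\medskip
Adding the four bounds gives
\[
|\T_{ij}|\le2n^4N(D)\,(2+64\cdot9+16\cdot3+96\cdot9)=2980\,n^4N(D).
\]
This proves Theorem~\ref{thm:twin}. \qed

\section{Simple regions of logarithmic width are $P$-stable}\label{sec:log}

Here we prove Theorem~\ref{thm:width}(a). The region has arbitrary width $w$, the sequence $D$ is graphic, and we use the notation of Section~\ref{sec:links}. All implied constants are absolute. A shortest link may now be long. We show that its middle part lies in a set spanning $O(w^2+1)$ edges or $O(w^2+1)$ non-edges, and that this leaves few possibilities for it.

\begin{lemma}
Every $G\in\T_{ij}$ has a link.
\end{lemma}

\begin{proof}
The symmetric difference of $G$ and a realization of $D$ contains an alternating trail from $i$ to $j$ that begins and ends with edges of $G$; see \cite[Proposition 2.2]{ELNS}. Cut it at its visits to $S$. The first piece that ends with an edge also begins with one. Remove its first and last edges. What remains is a link, since for $i=j$ its two ends are distinct.
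\end{proof}

\subsection{The middle of a shortest link}

Let $P=v_0v_1\dots v_\ell$ be a shortest link of $G$, and let $F$ be its set of pairs. Assume that $\ell\ge21$. No vertex occurs at two positions of equal parity, since the part between them could be cut out. Thus each vertex lies in at most four pairs of $F$. No inner vertex of $P$ lies in $X$, since one of the two parts into which it divides $P$ would be a link.

An alternating walk in $G-S$ is \textbf{free} if it starts in $X$, avoids $F$, and either has length $0$ or begins with a non-edge. Let $L_s$ be the set of last vertices of free walks of length $s$. Note that an alternating walk of length at most $4$ is always a trail. Put
\[
M=V\setminus(S\cup L_0\cup\dots\cup L_4).
\]

\begin{lemma}\label{lem:layers}
The vertices $v_6,\dots,v_{\ell-6}$ lie in $M$, and $L_0\cup L_2\cup L_4$ is disjoint from $L_1\cup L_3$.
\end{lemma}

\begin{proof}
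Suppose that a free trail of length at most $5$ ends at $v_a$, where $6\le a\le\ell-6$. One of the two directions along $P$ continues it alternately. This gives a link of length at most $5+\ell-6$, a contradiction. The first assertion follows.

Now suppose that free trails of both parities, of length at most $4$, end at $z$. One of the five distinct vertices $v_6,v_8,\dots,v_{14}$, say $v_a$, satisfies $zv_a\notin F$. It lies on neither trail. Whether $zv_a$ is an edge or not, it extends one of the two trails. We have just shown this to be impossible.
\end{proof}

\begin{lemma}\label{lem:sparse}
Let $\mu=\sqrt{\min\{e(M),\bar e(M)\}}$. Then $\mu\le2w+O(1)$.
\end{lemma}

\begin{proof}
We may assume that $\mu\ge1$. In this proof put
\[
K=L_0\cup L_2,\qquad T=V\setminus(S\cup L_1),\qquad R=T\setminus K,\qquad Y=L_3\setminus L_1,
\]
and let $\kappa=|K|$, $r=|R|$, $y=|Y|$. By Lemma~\ref{lem:layers}, we have $K\subseteq T$, and $Y$ and $M$ are disjoint subsets of $R$. Moreover, at most $12$ pairs of $F$ are not inside $M$. Apart from these pairs and $ix_0$, the definition of the sets $L_s$ gives:
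\begin{enumerate}[(a)]
\item each vertex of $X$ is adjacent to all other vertices of $T$;
\item each vertex of $K$ is adjacent to all other vertices of $T\setminus Y$;
\item each edge with an end outside $T$ has its other end in $K$;
\item no edge joins $Y$ to $Y\cup M$.
\end{enumerate}
Only the ends of $P$ can lie in $X$, and $|X|\ge2$. So some vertex of $X$ lies in at most one pair of $F$. It is adjacent to $i$, and hence (a) gives $c_1\ge|T|-1=\kappa+r-1$.

By (b) and (c), we have $\Sigma/2\le\kappa c_1-\binom\kappa2+e(R)+O(1)$. That is, $\phi(\kappa)\ge-e(R)-O(1)$. Since $\phi(k+1)-\phi(k)=c_1-k$, we obtain
\begin{equation}\label{eq:phi2}
\phi(\kappa+s)\ge\bar e(R)-\binom{r-s}2-O(1)\qquad(0\le s\le r).
\end{equation}
In the other direction, (a), (b) and (c) give
\[
\frac\Sigma2\ge\binom\kappa2+\kappa(r-y)+c_2y+e(R)+c_2(n-\kappa-r)-O(1).
\]
As $\kappa\ge c_2$, it follows that
\begin{equation}\label{eq:psi2}
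\psi(\kappa+s)\ge e(R)-\binom s2-O(1)\qquad(0\le s\le r-y).
\end{equation}
Put $a=\sqrt{2e(R)}$ and $b=\sqrt{2\bar e(R)}\le r$. By \eqref{eq:phi2} and \eqref{eq:psi2}, there is an absolute constant $C_0$ such that $\kappa+s$ is critical for every integer $s$ with
\begin{equation}\label{eq:interval}
r-b+C_0\le s\le\min\{r-y,\ a-C_0\}.
\end{equation}

It remains to estimate the length of this interval. We have $a,b\ge\mu$ and $a^2+b^2=r(r-1)$. Thus
\[
a+b\ge\sqrt{a^2+b^2}+\tfrac12\min\{a,b\}\ge r-1+\mu/2 .
\]
Also $|M|\ge2\mu\ge\mu+1$, so (d) gives
\[
b^2\ge y(y-1)+2y(\mu+1)+2\mu^2-O(1)\ge(y+\mu)^2-O(1).
\]
Hence $b\ge y+\mu-O(1)$. So \eqref{eq:interval} has at least $\mu/2-O(1)$ integer solutions.
\end{proof}

\subsection{Counting shortest links}

\begin{lemma}\label{lem:mono}
Let $7\le a<b\le\ell-7$, with $b-a$ even and at least $48$. In $G[M]$ we have $\deg v_b-\deg v_a\ge3$ if $a$ is odd, and $\deg v_a-\deg v_b\ge3$ if $a$ is even.
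\end{lemma}

\begin{proof}
Reversing $P$ exchanges the parities, so we may assume that $a$ is odd. Then $v_av_{a+1}$ is an edge and $v_{b-1}v_b$ is a non-edge. A trail $v_a-u\cdots v_b$ in $M$ that avoids $F$ would shorten $P$. So at most $9$ neighbors of $v_a$ in $M$ are not neighbors of $v_b$.

Next consider the $(b-a)/2-2$ distinct vertices $v_c$ with $c$ even and $a+3\le c\le b-3$. All but at most $10$ of them differ from $v_a$ and $v_b$ and satisfy $v_av_c,v_cv_b\notin F$. For such a vertex, an edge $v_av_c$ or a non-edge $v_cv_b$ would shorten $P$. So it is a neighbor of $v_b$ and not of $v_a$. Altogether, $\deg v_b-\deg v_a\ge(b-a)/2-21\ge3$.
\end{proof}

\begin{lemma}\label{lem:sets}
In a graph with $h$ edges, at most $\exp(4\sqrt h)$ vertex sets consist of vertices of distinct positive degrees.
\end{lemma}

\begin{proof}
Let $n_d$ be the number of vertices of degree $d$. We may assume that $s\ge1$ positive degrees occur. Taking products over these degrees and using the AM--GM inequality, we see that the number of sets is
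\[
\prod_d(1+n_d)\le\frac1{s!}\prod_d2dn_d\le\frac1{s!}\Big(\frac{4h}s\Big)^s\le\Big(\frac{(2\sqrt h)^s}{s!}\Big)^2\le\exp(4\sqrt h).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:width}(a)]
Give weight $1$ to one shortest link $P$ of each $G\in\T_{ij}$, and fix an image. At most $2n^{18}$ pairs $(G,P)$ with this image have $\ell\le19$.

For $\ell\ge21$, fix also $v_1,\dots,v_6$ and $v_{\ell-6},\dots,v_{\ell-1}$, in at most $n^{12}$ ways. This determines the twelve outer pairs of $P$. It therefore determines $G_1=G\triangle P'$, where $P'=v_6\dots v_{\ell-6}$. It determines $M$ as well. Indeed, $P'$ lies inside $M$, so by induction on $s\le4$ the set $L_s$ can be computed in $G_1$, with only the outer pairs forbidden.

Let $H$ be the sparser of $G_1[M]$ and its complement. It has at most $\mu^2+1$ edges, and each of $v_7,\dots,v_{\ell-7}$ has positive degree in it. Split the positions $7,\dots,\ell-7$ into residue classes modulo $48$. The degree vectors of $G_1[M]$ and $G[M]$ differ by $\one_{v_6}+\one_{v_{\ell-6}}$. So by Lemma~\ref{lem:mono}, the degrees in $H$ are strictly monotone along each class, in a known direction. Hence $P'$ is determined by $48$ vertex sets, each with distinct positive degrees in $H$. By Lemmas~\ref{lem:sparse} and~\ref{lem:sets}, there are $\exp(O(w+1))$ possibilities.

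Lemma~\ref{lem:count} now gives $|\T_{ij}|\le\exp(O(w+1))\,n^{20}N(D)$. Apply \eqref{eq:reduce} and sum over $i<j$.
\end{proof}

\section{Neither the exponent nor the threshold can be improved}\label{sec:lower}

Both constructions use graphs of the following kind. The vertex set is $K\uplus R\uplus Y$. The set $K$ is a clique and is completely joined to $R$. The set $Y$ is independent and sends no edge to $R$. We call this the \textbf{split structure}. In any graph on the same vertex set,
\[
\sum_{v\in K}\deg v-\sum_{v\in Y}\deg v\le|K|(|K|-1)+|K||R|,
\]
with equality exactly for the split structure. So if one realization of a sequence has this structure, then all of them do.

\subsection{A clique with pendant edges}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
Let $k=\lfloor n/2\rfloor$, $|K|=|Y|=k$ and $|R|=n-2k\le1$. Take the split structure with a perfect matching between $K$ and $Y$. Its degree sequence $D$ equals $n-k$ on $K$, $k$ on $R$ and $1$ on $Y$, and $N(D)=k!$. A simple region is fully graphic whenever its member of the form $(c_1,\dots,c_1,a,c_2,\dots,c_2)$ is graphic \cite[Theorem 2.5]{EMS}. So the region with $c_1=n-k$ and $c_2=1$ that contains $D$ is fully graphic.

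Let $i,j\in Y$ be distinct. We build realizations of $D+\one_i+\one_j$ by deleting an edge $uv$ of $K$ and choosing the edges between $K$ and $Y$ afresh. Join $u$ and $v$ to two disjoint pairs in $Y\setminus\{i,j\}$. Join $i$ and $j$ to two disjoint pairs in $K\setminus\{u,v\}$. Finally, match the remaining $k-6$ vertices of $K$ to the remaining $k-6$ vertices of $Y$. All these graphs are distinct, so
\[
\pp(D)\ge\binom k2^2\binom{k-2}2^2\binom{k-4}2^2\frac{(k-6)!}{k!}=(1-o(1))\frac{k^6}{64}=(1-o(1))\Big(\frac n4\Big)^6.\qedhere
\]
\end{proof}

\subsection{Half-graphs}

Placing a half-graph in $R$ is an idea of Jerrum, McKay and Sinclair~\cite{JMS}, also used in~\cite{EMS,ELNS}. We need to check that one of order about $w$ always fits.

\begin{proof}[Proof of Theorem~\ref{thm:width}(b)]
Since $\phi$ and $\psi$ are concave, the critical integers are consecutive. Each of them satisfies
\[
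\phi(k)+\psi(k)=k(c_1-k+1)-(n-k)c_2>0,
\]
which forces $c_2<k\le c_1$. Let $\kappa$ be the smallest one. Put $s=\lfloor(w-1)/2\rfloor\ge2$ and $r=2s$. Then $\kappa+r$ is also critical.

Take the split structure with $|K|=\kappa$, $|R|=r$ and $|Y|=n-\kappa-r$. On $R$ place the half-graph with clique $a_1,\dots,a_s$, independent set $b_1,\dots,b_s$, and edges $a_gb_h$ for $g\le h$. To reach the degree sum $\Sigma$, we need
\[
E=\frac\Sigma2-\binom\kappa2-\kappa r-e(R)
\]
edges between $K$ and $Y$. The inequalities $\psi(\kappa+r)>0$ and $\phi(\kappa)>0$ give
\[
c_2|Y|\le E\le\kappa(c_1-\kappa-r+1)\le\kappa|Y| .
\]
Choose a bipartite graph between $K$ and $Y$ with $E$ edges and with the smallest sum of squared degrees. On each side its degrees differ by at most one, since otherwise a hinge-flip would lower that sum. All degrees of the resulting graph on $V$ then lie in $[c_2,c_1]$. So its degree sequence $D$ is a graphic member of the region.

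The half-graph is the only realization of its degree sequence: $a_1$ must be adjacent to all other vertices, $b_1$ then has no further neighbor, and so on. Hence the realizations of $D$ differ only between $K$ and $Y$. For each sequence $1<g_1<\dots<g_h<s$, possibly empty, flip the trail
\[
b_1\cdots a_{g_1}-b_{g_1}\cdots a_{g_2}-\ \dots\ -b_{g_h}\cdots a_s .
\]
This produces $2^{s-2}N(D)$ distinct realizations of $D+\one_{b_1}+\one_{a_s}$. Therefore $\pp(D)\ge2^{s-2}\ge2^{w/2-3}$.
\end{proof}

\section{Future directions}

Two quantitative questions remain open. First, Theorems~\ref{thm:main} and~\ref{thm:sharp} determine the largest value of $\pp$ on fully graphic regions only up to a constant factor. It would be interesting to know whether this value is asymptotic to $(n/4)^6$. Second, we have not optimized the exponent $22$ in Theorem~\ref{thm:width}, which plays no role in Corollary~\ref{cor:char}. We do not know whether $\pp(D)\le C^{w+1}n^6$ holds in every simple region.

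\end{document}
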